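# Quantum Bow Varieties, Truncated Shifted Yangians, and Generalized Toda Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov constructed an explicit algebraic isomorphism between the truncated shifted Yangian $\mathrm Y^0_{-2N}(\mathfrak{sl}_2)$ and the quantum Toda lattice of $\mathrm{GL}_N$. We extend it to every truncated shifted Yangian of type A, with no dominance condition, and to cyclic quivers with at least two vertices. In each case the quantized Coulomb branch is a quantum Hamiltonian reduction of an algebra of differential operators, and its generating currents are matrix coefficients of resolvents. This proves a conjecture of Nakajima and Takayama on the quantization of bow varieties for these quivers. As a special case, we identify the two-sided Whittaker reduction of $\mathrm D(\mathrm{GL}_N)$ attached to any two compositions of $N$.

## 1 Introduction

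The quantum Toda lattice of $\mathrm{GL}_N$ is the reduction of $\mathrm D(\mathrm{GL}_N)$ by the left and right actions of a maximal unipotent subgroup, at non-degenerate characters. Its identification with the truncated shifted Yangian $\mathrm Y^0_{-2N}(\mathfrak{sl}_2)$ was first obtained through the homology of the affine Grassmannian [BF, BFN2]. Kalmykov [Kal, Theorem 8.10] gave an algebraic proof, together with the formulas
$$d_1(u)\mapsto A(u),\qquad x_+(u)\mapsto-\big[(u-E^R)^{-1}X\big]_{1N},\qquad x_-(u)\mapsto\big[X^{-1}(u-E^R)^{-1}\big]_{1N}.\tag{1.1}$$
Here $E^R$ is the matrix of left-invariant vector fields, $X$ is the transposed matrix of coordinates, and $A(u)$ is the Capelli determinant. In the language of quivers, this is the case of one vertex and no framing.

The goal of this paper is to prove such a theorem for all linear and cyclic quivers, with arbitrary dimension and framing vectors. On the classical level, Nakajima and Takayama [NT] showed that the corresponding Coulomb branches are *bow varieties*. These are Hamiltonian reductions of products of elementary pieces, one for each edge and one for each unit of framing. In the introduction of [NT], they conjectured that the corresponding quantum Hamiltonian reduction is the quantized Coulomb branch.

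The conjecture does not fix a quantization of the pieces. We use the one provided by their symplectic form, in which every piece is a Whittaker reduction of a cotangent bundle. We call the result the *quantum bow algebra* $\mathcal B$ (Section 3). Every vertex $i$ gives a matrix $E^L$, two columns $v^L,v^R$ and two rows $\phi^L,\phi^R$, all explicit. From these we form the currents
$$A_i(u)=A_{E^L}(u),\quad x_i^+(u)=-\sum_j v^R_j\big[(u-E^L)^{-1}v^L\big]_j,\quad x_i^-(u)=\sum_j\phi^R_j\big[\phi^L(u-E^L)^{-1}\big]_j.\tag{1.2}$$
The following is Theorem 6.3.

**Theorem A.** *Take a linear quiver, or a cyclic quiver with at least two vertices, with arbitrary dimension and framing vectors. Then $\mathcal B$ is isomorphic to the quantized Coulomb branch, over the polynomial ring in $\hbar$ and the flavor parameters. The isomorphism sends the currents (1.2) to the GKLO difference operators.*

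For linear quivers this gives the following, see Corollary 6.4.

**Theorem B.** *Let $\lambda$ be a dominant coweight of $\mathfrak{sl}_n$ and let $\mu\le\lambda$ be any coweight. Sending the generating currents to (1.2) defines an isomorphism $\mathrm Y^\lambda_\mu(\mathfrak{sl}_n)\xrightarrow{\sim}\mathcal B/(\hbar-1)$.*

For some dimension vectors, the reduction involves a single copy of $\mathrm{GL}_N$. A composition $\nu$ of $N$ defines a unipotent subgroup $N_\nu\subset\mathrm{GL}_N$, with a character given by a nilpotent matrix of Jordan type $\nu$. The following is Theorem 7.1; for $\nu=\nu'=(N)$ it recovers (1.1).

**Theorem C.** *Let $\nu=(\nu_1,\dots,\nu_a)$ and $\nu'=(\nu'_1,\dots,\nu'_b)$ be compositions of $N$. At $\hbar=1$, the Whittaker reduction of $\mathrm D(\mathrm{GL}_N)$ by $N_\nu\times N_{\nu'}$ is isomorphic to $\mathrm Y^0_\mu(\mathfrak{sl}_{a+b})$, where $\mu=(-\nu_1,\dots,-\nu_a,\nu'_b,\dots,\nu'_1)$.*

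Let us indicate the closest earlier results.

- For linear quivers and dominant $\mu$, truncated shifted Yangians are finite W-algebras or their quotients [BK, WWY].
- Finkelberg and Rybnikov [FR] quantized zastava spaces by Hamiltonian reduction and mapped Borel Yangians to them, by formulas close to the one for $x_i^+$.
- Weekes [Wee] identified truncated shifted Yangians with quantized Coulomb branches.
- Some algebras of differential operators were recognized as Coulomb branches through the derived Satake category [BFN3, GW]. Examples of quantized bow varieties are computed in [IZ].
- For the Jordan quiver, which we do not treat, the Coulomb branch is a spherical Cherednik algebra [KN]. Its description by Hamiltonian reduction is known, see for instance [Gor].

The proof is algebraic. Topology enters only in the interpretation of an explicit algebra of difference operators as a Coulomb branch. As in [Kal], we obtain the GKLO map by diagonalizing the center, but we use the spectral decomposition of vector operators [Gou] in place of the extremal projector. For surjectivity, we compare leading terms as in [BFN1, Section 6]. We bound their poles with two explicit families of classical points, an idea related to Teleman's gluing construction [Tel]. Monopole operators are produced by an ordering argument modelled on [Wee].

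### Future directions

We do not consider unbalanced bow diagrams, other Dynkin types, or $q$-deformations. It would be interesting to find a quantum Hanany–Witten transition, which should relate Theorem B to the W-algebra description for dominant $\mu$.

### Structure of the paper

Section 2 collects the identities in $\mathrm U_\hbar(\mathfrak{gl}_m)$ that we need and defines the algebras of difference operators. Section 3 constructs $\mathcal B$, and Section 4 studies its classical limit. In Section 5 we embed $\mathcal B$ into difference operators, and in Section 6 we determine the image. Section 7 proves Theorem C. Two technical lemmas are deferred to Appendix A.

## List of notations

| | |
|---|---|
| $A_E(u)$ | Capelli determinant of a moment matrix $E$ |
| $[f]_-$, $\operatorname{Res}f$ | part of $f(u)$ with negative powers of $u$; coefficient of $u^{-1}$ |
| $\Bbbk$ | polynomial ring in $\hbar$ and the flavor parameters |
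| bar | reduction modulo $\hbar$ |
| $\Gamma$, $K$ | $\Bbbk[w]^W$ and the fraction field of $\Bbbk[w]$ |
| $\mathcal A\supset\mathcal C\supset\mathcal C_0$ | difference operators, Coulomb branch algebra, GKLO subalgebra |
| $Q\supset\mathcal B$ | quotient by the moment map equations, and its invariants |

## 2 Preliminaries

### 2.1 Moment matrices

An $m\times m$ matrix $E$ over a $\mathbb C[\hbar]$-algebra is a *moment matrix* if $[E_{ij},E_{kl}]=\hbar(\delta_{jk}E_{il}-\delta_{li}E_{kj})$. A *column* $v$ and a *row* $\phi$ for $E$ are $m$-tuples with
$$[E_{ij},v_k]=\hbar\delta_{jk}v_i,\qquad [E_{ij},\phi_k]=-\hbar\delta_{ik}\phi_j .$$
Let $A(u)=A_E(u)$ be the column determinant of $u-E-\hbar\operatorname{diag}(m-1,\dots,1,0)$. Its coefficients commute with the entries of $E$. With $G(u)=(u-E)^{-1}$, we have [Mol, Sections 7.1, 7.2]
$$A(E)=0,\qquad A\big(E^{\mathsf T}+(m-1)\hbar\big)=0,\qquad 1-\hbar\operatorname{tr}G(u)=\frac{A(u-\hbar)}{A(u)}.\tag{2.1}$$
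We also use the *cofactor formula* [Mol, Proposition 1.9.2]. Delete row $j$ and column $i$ from $u-E$, and replace $u$ by $u-(m-c)\hbar$ in the $c$-th remaining column. The column determinant of the result is $(-1)^{i+j}G(u)_{ij}A(u)$.

Put $\Omega v=Ev$ for a column and $\Omega\phi=\phi E$ for a row. Let $A^{\rm l}(u)$ and $A^{\rm r}(u)$ denote left and right multiplication by $A(u)$. These operators commute with each other and with $\Omega$. By [Kal, Proposition 5.7 and Appendix B],
$$\begin{aligned}(u-\Omega)A^{\rm r}(u)&=(u-\Omega+\hbar)A^{\rm l}(u)&&\text{on columns},\\ (u-\Omega+\hbar)A^{\rm r}(u)&=(u-\Omega)A^{\rm l}(u)&&\text{on rows}.\end{aligned}\tag{2.2}$$

Now let our algebra act on a vector space over a field containing $\mathbb C[\hbar]$. Fix scalars $w_1,\dots,w_m$ with $w_r-w_s\notin\mathbb Z\hbar$ for $r\neq s$. A vector $\omega$ *has weight $w$* if $A(u)\omega=\prod_r(u-w_r)\,\omega$. Put
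$$P_r(u)=\prod_{s\ne r}\frac{u-w_s}{w_r-w_s},\qquad v[r]=P_r(\Omega-\hbar)v,\qquad\phi[r]=P_r(\Omega)\phi .$$
Substitute $u=\Omega-\hbar$ in the first identity of (2.2), and $u=\Omega$ in the second. For $\omega$ of weight $w$, this gives
$$(\Omega v[r])\,\omega=(w_r+\hbar)\,v[r]\,\omega,\qquad(\Omega\phi[r])\,\omega=w_r\,\phi[r]\,\omega.\tag{2.3}$$
By (2.2) again, $v[r]_j\omega$ has weight $w+\hbar\epsilon_r$ and $\phi[r]_j\omega$ has weight $w-\hbar\epsilon_r$. Finally, put
$$\Pi_{v,\phi}(u)=\sum_j v_j\big[\phi(u-E)^{-1}\big]_j .$$

**Lemma 2.1.** *Let $\omega$ have weight $w$, and suppose that $\sum_jv_j\phi[r]_j\,\omega=\kappa\omega$ for a scalar $\kappa$. Then the component of weight $w$ in $v_j\phi[r]_k\,\omega$ is*
$$\kappa\,\tau_r^{-1}P_r(E)_{jk}\,\omega,\qquad\text{where }\tau_r=\prod_{s\ne r}\frac{w_r-w_s-\hbar}{w_r-w_s}.$$

*Proof.* Taking the residue at $u=w_r$ in the last identity of (2.1) gives $\operatorname{tr}P_r(E)\,\omega=\tau_r\omega$. Put $T_{jk}=v_j\phi[r]_k-\kappa\tau_r^{-1}P_r(E)_{jk}$. Then
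$$(\operatorname{tr}T)\,\omega=0,\qquad \sum_pT_{jp}E_{pk}\,\omega=w_rT_{jk}\,\omega,\qquad\sum_p[E_{pk},T_{jp}]=\hbar(\delta_{jk}\operatorname{tr}T-mT_{jk}).$$
Hence $\sum_pE_{pk}T_{jp}\,\omega=(w_r-m\hbar)T_{jk}\,\omega$. The same equation holds for the components of weight $w$. By the second identity of (2.1), these components are killed by the non-zero scalar $\prod_s(w_r-\hbar-w_s)$. ∎

### 2.2 Differential operators

We write $\mathrm D_\hbar$ for the Rees algebra of differential operators. Let $x=(x_{ai})$ be the coordinates on $\mathrm{Mat}_N$ and $p_{ai}=\hbar\,\partial/\partial x_{ai}$. On $\mathrm{GL}_N$, put $y=(x^{-1})^{\mathsf T}$. The formulas
$$\mathcal E_{ij}=\sum_ax_{ai}p_{aj},\qquad\mathcal E'_{ab}=\sum_ix_{ai}p_{bi}$$
define commuting moment matrices. The matrix $x$ is a column in each of its two indices, while $p$ and $y$ are rows in each index.

**Lemma 2.2.** *For every polynomial $f$ and $\eta\in\{p,y\}$, we have*
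$$\sum_bf(\mathcal E')_{ab}\,x_{bi}=\sum_jf(\mathcal E)_{ij}\,x_{aj},\qquad\sum_b\eta_{bi}\,f(\mathcal E')_{ba}=\sum_j\eta_{aj}\,f(\mathcal E)_{ji}.$$
*Moreover, $A_{\mathcal E}=A_{\mathcal E'}$.*

*Proof.* For $f(u)=u$, both identities are checked by normal ordering. The general case follows by induction, since $\mathcal E$ and $\mathcal E'$ commute. Multiply the identity for $y$ by $x_{ai}$ on the left and sum over $a,i$. This gives $\operatorname{tr}f(\mathcal E')=\operatorname{tr}f(\mathcal E)$, and (2.1) gives the last claim. ∎

### 2.3 Quivers and difference operators

Fix $n\ge2$. In the *linear* case, the vertices are $1,\dots,n-1$, together with two auxiliary vertices $0,n$ of dimension zero. In the *cyclic* case, the set of vertices is $\mathbb Z/n$. In both cases there are $n$ edges, joining $i-1$ to $i$. Each non-auxiliary vertex has a dimension $m_i\ge0$ and a framing $l_i\ge0$.

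Choose a total order $\prec$ on the vertices such that $i\prec j$ implies $m_i\le m_j$. Orient every edge $h\colon i\to j$ so that $i\prec j$.

Let $\Bbbk$ be the polynomial ring in $\hbar$, in variables $z_{i,k}$ for $1\le k\le l_i$, and, in the cyclic case, in one more variable $t$. In the cyclic case, put $t_h=t$ for one chosen edge. Put $t_h=0$ for all other edges and in the linear case.

Let $\mathcal I=\{(i,r)\mid1\le r\le m_i\}$, and write $a\sim b$ if $a,b\in\mathcal I$ belong to the same vertex. Put $\Lambda=\mathbb Z^{\mathcal I}$, $W=\prod_iS_{m_i}$, $\Gamma=\Bbbk[w_a\mid a\in\mathcal I]^W$ and $K=\operatorname{Frac}\Bbbk[w]$. Let
$$\mathcal A=\bigoplus_{\alpha\in\Lambda}K\mathbf u^\alpha,\qquad\mathbf u^\alpha f(w)=f(w+\hbar\alpha)\,\mathbf u^\alpha .$$
The *support* of an element of $\mathcal A$ is the set of $\alpha$ that occur in it.

Put $A_i(u)=\prod_r(u-w_{i,r})$ and $Z_i(u)=\prod_k(u-z_{i,k}-\hbar/2)$. For $a=(i,r)$, put $\Delta_a=\prod_{s\ne r}(w_{i,r}-w_{i,s})$ and
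$$N_a^+=Z_i(w_a)\prod_{h\colon j\to i}A_j(w_a+t_h-\hbar/2),\qquad N_a^-=\prod_{h\colon i\to j}A_j(w_a-t_h+\hbar/2).$$
The *GKLO operators* are $A_i(u)$ and
$$-\sum_{a=(i,r)}\frac{N_a^+}{(u-w_a)\Delta_a}\,\mathbf u_a^{-1},\qquad\sum_{a=(i,r)}\frac{N_a^-}{(u-w_a-\hbar)\Delta_a}\,\mathbf u_a.\tag{2.4}$$
Let $\mathcal C_0\subset\mathcal A^W$ be the $\Bbbk$-algebra generated by their coefficients.

In the linear case, put $\lambda=\sum l_i\varpi_i$ and $\mu=\lambda-\sum m_i\alpha_i$. By [BFN2, Theorem B.15], which extends [GKLO], these operators at $\hbar=1$ are the images of the generating currents of the shifted Yangian $\mathrm Y_\mu(\mathfrak{sl}_n)[z]$ under a homomorphism. Its image is, by definition, the truncated shifted Yangian $\mathrm Y^\lambda_\mu(\mathfrak{sl}_n)$.

The *matter weights* $\xi$ are the linear forms $w_{j,s}-w_{i,r}+t_h$ for $h\colon i\to j$, and $w_{i,r}-z_{i,k}$. They are pairwise non-proportional. Let $\langle\xi,\alpha\rangle$ be the value at $\alpha$ of the part of $\xi$ that involves $w$. Put
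$$\mathbf r_\alpha=\prod_{\langle\xi,\alpha\rangle<0}\ \prod_{c=0}^{-\langle\xi,\alpha\rangle-1}\big(\xi-(c+\tfrac12)\hbar\big)\cdot\mathbf u^\alpha .$$
Thus $\mathbf r_{-\epsilon_a}=N_a^+\mathbf u_a^{-1}$ and $\mathbf r_{\epsilon_a}=\pm N_a^-\mathbf u_a$.

For $S\subset\mathcal I$, let $\epsilon_S=\sum_{a\in S}\epsilon_a$, and let $W_S$ be the stabilizer of $S$. For $f\in\Bbbk[w]^{W_S}$, the *monopole operator* is
$$M_{\pm\epsilon_S}[f]=\sum_{\sigma\in W/W_S}\sigma\Bigg(\frac{f}{\prod_{a\in S,\ b\notin S,\ a\sim b}(w_a-w_b)}\ \mathbf r_{\pm\epsilon_S}\Bigg).$$
Let $\mathcal C\subset\mathcal A^W$ be the algebra generated by all monopole operators. It contains $\mathcal C_0$. The quantized Coulomb branch of the quiver gauge theory, with flavor parameters $z,t$, embeds into $\mathcal A$ with image $\mathcal C$; see [BFN1, Section 6], [BFN2, Appendix A] and [Wee, Section 3]. We use this fact only to interpret the result.

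## 3 Quantum bow algebras

In this section we quantize the pieces of a bow variety, glue them, and define the currents. The main computation is Proposition 3.1, which expresses the product of a column and a row through Capelli determinants.

### 3.1 Edge blocks

Consider an edge whose tail has dimension $m$ and whose head has dimension $N=m+k$, with $k\geq 0$. In this subsection we write $t$ for $t_h$. We attach to the edge an algebra $\mathcal T$ with *tail data* $(E,v,\phi)$ of size $m$ and *head data* $(E',v',\phi')$ of size $N$. In both cases below, $E'=\mathcal E'$, and we write $A=A_E$, $A'=A_{E'}$ and $G(u)=(u-\mathcal E)^{-1}$.

**The case $k\ge1$.** Let $U\subset\mathrm{GL}_N$ be the unipotent group whose Lie algebra is spanned by the $\mathcal E_{ij}$ with $i<j$ and $j\ge m+2$. Let $\mathfrak u^\psi$ be the span of the corresponding elements $\mathcal E_{ij}-\delta_{i+1,j}$. Put
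$$\mathcal T=\big(\mathrm D_\hbar(\mathrm{GL}_N)/\mathrm D_\hbar(\mathrm{GL}_N)\,\mathfrak u^\psi\big)^U\otimes_{\mathbb C[\hbar]}\Bbbk .$$
Let $\mathcal E^\circ$ be the upper left $m\times m$ corner of $\mathcal E$, and put $J(u)=A'(u)\,A_{\mathcal E^\circ}(u-k\hbar)^{-1}$. Define
$$\begin{gathered}E=\mathcal E^\circ+(k-\tfrac12)\hbar+t,\qquad v_j=\mathcal E_{j,m+1},\qquad\phi_j=-\operatorname{Res}\,G(u)_{m+1,j}\,J(u),\\ v'_a=x_{a,m+1},\qquad\phi'_a=y_{aN}.\end{gathered}$$

**The case $k=0$.** Put $U=1$ and $\mathcal T=\mathrm D_\hbar(\mathrm{GL}_m\times\mathbb C^m)\otimes_{\mathbb C[\hbar]}\Bbbk$. Let $q_j$ be the coordinates on $\mathbb C^m$ and $\pi_j=\hbar\,\partial/\partial q_j$. Define
$$E_{ij}=\mathcal E_{ij}+q_i\pi_j+(\tfrac\hbar2+t)\delta_{ij},\quad v=q,\quad\phi=\pi,\quad v'_a=-\sum_jx_{aj}\pi_j,\quad\phi'_a=\sum_jy_{aj}q_j .$$

**Proposition 3.1.** *These elements belong to $\mathcal T$ and have the following properties.*

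1. *The tuples $v,\phi$ are a column and a row for $E$, and they commute with $E'$. The tuples $v',\phi'$ are a column and a row for $E'$, and they commute with $E$. The matrices $E,E'$ commute.*
2. *We have $[v_i,v_j]=[v'_a,v'_b]=[v_j,\phi'_a]=0$.*
3. *We have*
$$\Pi_{v,\phi}(u)=\bigg[\frac{A'(u-t-\hbar/2)}{A(u)}\bigg]_-,\qquad\Pi_{v',\phi'}(u)=\bigg[\frac{A(u+t-\hbar/2)}{A'(u)}\bigg]_-.\tag{3.1}$$

*Proof.* Parts (1) and (2), and the $U$-invariance of all elements except $\phi$, follow directly from the commutation relations. For $k=0$, part (3) is Lemma A.1.

Let $k\ge1$, and write $\equiv$ for congruence modulo the left ideal generated by $\mathfrak u^\psi$. Right multiplication by $J(u)$ preserves this ideal.

Apply the cofactor formula to $G(u)_{m+1,N}$ and expand successively along the columns $N,N-1,\dots,m+2$. Modulo the ideal, each of these columns has a single non-zero entry, equal to $-1$, in the last remaining row. Therefore
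$$G(u)_{m+1,N}\equiv A_{\mathcal E^\circ}(u-k\hbar)\,A'(u)^{-1}=J(u)^{-1}.$$
By Lemma 2.2, $\Pi_{v',\phi'}(u)=\sum_{a,j}x_{a,m+1}\,y_{aj}\,G(u)_{jN}=G(u)_{m+1,N}$. This proves the second formula of (3.1).

Put $\rho_j=G(u)_{m+1,j}J(u)$ for $1\le j\le N$, so that $\rho_N\equiv1$. We have $[\mathcal E_{ij},G_{rs}]=\hbar(\delta_{jr}G_{is}-\delta_{is}G_{rj})$. For $i<j$ and $j\ge m+2$, this gives
$$(\mathcal E_{ij}-\delta_{i+1,j})\,\rho_s\equiv-\hbar\,\delta_{is}\,\rho_j.\tag{3.2}$$
Next, move $\mathcal E$ to the left in row $m+1$ of the identity $G(u)(u-\mathcal E)=1$. By (2.1), we obtain
$$(u-N\hbar)\rho_j-\sum_{i=1}^N\mathcal E_{ij}\rho_i=\delta_{j,m+1}\,\frac{A'(u-\hbar)}{A_{\mathcal E^\circ}(u-k\hbar)}.\tag{3.3}$$
For $j\ge m+2$, these two equations give
$$\rho_{j-1}\equiv\big(u-(N-j+1)\hbar\big)\rho_j-\sum_{i\ge j}\mathcal E_{ij}\rho_i .$$
Hence $\rho_{m+1},\dots,\rho_N$ are congruent to polynomials in $u$. By (3.2), the series $F_j=[\rho_j]_-$ with $j\le m$ are then $U$-invariant. In particular, $\phi_j\in\mathcal T$.

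The tuple $F=(F_j)$ is a row for $\mathcal E^\circ$, so $\sum_{i\le m}\mathcal E_{ij}F_i=(F\mathcal E^\circ)_j-m\hbar F_j$. Take the part with negative powers in (3.3), first for $j\le m$ and then for $j=m+1$. We obtain
$$F\cdot(u-k\hbar-\mathcal E^\circ)=-\phi,\qquad-\sum_{j\le m}v_jF_j=\bigg[\frac{A'(u-\hbar)}{A_{\mathcal E^\circ}(u-k\hbar)}\bigg]_- .$$
After replacing $u$ by $u-t+\hbar/2$, this is the first formula of (3.1). ∎

### 3.2 Gluing

The *framing block* attached to $z_{i,k}$ is $\mathrm D_\hbar(\mathrm{Mat}_{m_i})\otimes_{\mathbb C[\hbar]}\Bbbk$. Its left moment matrix is $\mathcal E+z_{i,k}+\hbar/2$, and its right one is $\mathcal E'+z_{i,k}+\hbar/2$.

Arrange the edge blocks along the quiver, and insert the $l_i$ framing blocks at the vertex $i$. This vertex then has $l_i+1$ *junctions*. At every junction, two commuting moment matrices $E^L,E^R$ of size $m_i$ meet, one from the block on each side.

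Let $\mathbb X$ be the product of the varieties $\mathrm{GL}_N$, $\mathrm{GL}_m\times\mathbb C^m$ and $\mathrm{Mat}_m$ that underlie the blocks. Put $D=\mathrm D_\hbar(\mathbb X)\otimes_{\mathbb C[\hbar]}\Bbbk$. The elements $E^L_{jk}-E^R_{kj}$ generate an action of a group $\mathbf G$, which has one general linear factor for each junction. It normalizes the product $\mathbf U$ of the groups $U$. Put $\mathbf H=\mathbf G\ltimes\mathbf U$.

**Definition 3.2.** Let $Q$ be the quotient of $D$ by the left ideal generated by all $\mathfrak u^\psi$ and all $E^L_{jk}-E^R_{kj}$. The *quantum bow algebra* is $\mathcal B=Q^{\mathbf H}$.

The block algebras act on $Q^{\mathbf U}$ from the left, and $\mathcal B$ acts on $Q$ from the right. Define a homomorphism $\Gamma\to\mathcal B$ by sending $A_i(u)$ to $A_{E^L}(u)$, taken at the last junction of $i$.

**Proposition 3.3.** *The right $\Gamma$-module $Q$ is free.*

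*Proof.* Filter $D$ by the order of differential operators, with $\Bbbk$ in degree zero. Consider the symbols of the $\dim\mathbf H$ generators of the ideal and of the $\sum m_i$ coefficients of the $A_i(u)$. By Lemma A.2, their common zero locus in $T^*\mathbb X$ has codimension equal to their number. They are homogeneous of positive degree, so they form a regular sequence.

The Koszul relations among the first $\dim\mathbf H$ symbols lift to the commutation relations of $\operatorname{Lie}\mathbf H$. Hence $\operatorname{gr}Q$ is the quotient of $\operatorname{gr}D$ by these symbols. The remaining symbols form a regular sequence on this non-negatively graded ring. So $\operatorname{gr}Q$ is free over $\operatorname{gr}\Gamma$, and a homogeneous basis lifts to a basis of $Q$. ∎

In particular, $Q\gamma\cap\mathcal B=\mathcal B\gamma$ for every $\gamma\in\Gamma$. Taking $\gamma=\hbar$, we get $\bar{\mathcal B}\subset\bar Q^{\mathbf H}$.

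The algebra $\mathcal B$ is $\mathbb Z$-graded, as follows. The generators of $\Bbbk$ have degree $1$. In an edge block with $k\ge1$, put $\deg x_{aj}=\max(0,j-m-1)$. All other coordinates have degree $0$. The degrees of a coordinate and of its conjugate momentum add up to $1$. Then the left ideal is homogeneous, and so are all the elements defined in Section 3.1.

### 3.3 Currents

At the first junction of the vertex $i$, the edge block on the left provides a column and a row. Transport them through each framing block by the rule
$$v\mapsto\Big(\sum_jx_{aj}v_j\Big)_a,\qquad\phi\mapsto\Big(\sum_jp_{aj}\phi_j\Big)_a .$$
At the last junction we obtain a column $v^L$ and a row $\phi^L$ for $E^L$. They are invariant under the groups of all other junctions. The edge block on the right provides $v^R,\phi^R$. Since $n\ge2$, the left data commute with the right data. Formulas (1.2) therefore define series with homogeneous coefficients in $\mathcal B$.

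**Lemma 3.4.** *Let $\omega\in\mathcal B\subset Q^{\mathbf U}$.*

1. *At every junction, $f(E^R)_{jk}\,\omega=f(E^L)_{kj}\,\omega$ for every polynomial $f$. All Capelli determinants at the vertex $i$ act on $\omega$ as $A_i(u)$.*
2. *For $*=L,R$, we have $\Pi_{v^*,\phi^*}(u)\,\omega=[F^*(u)/A_i(u)]_-\,\omega$, where $F^L,F^R\in\Gamma[u]$ satisfy*
$$F^L(u)F^R(u)=Z_i(u)\prod_{h\colon j\to i}A_j(u+t_h-\hbar/2)\prod_{h\colon i\to j}A_j(u-t_h-\hbar/2).$$

*Proof.* The first claim of (1) follows by induction on $\deg f$ from $E^R_{jk}\omega=E^L_{kj}\omega$. The second follows by taking traces and using (2.1) and Lemma 2.2.

For (2), consider a framing block with parameter $z$, and put $c=z+\hbar/2$. Let $(E,v,\phi)$ be the data on its left, and $(\tilde E,\tilde v,\tilde\phi)$ the transported data. Lemma 2.2 and part (1) give
$$\sum_a\tilde v_a\big[\tilde\phi f(\tilde E)\big]_a\,\omega=\sum_{j,k}v_j\phi_k\big[\mathcal Ef(\mathcal E+c)\big]_{jk}\,\omega=\sum_jv_j\big[\phi\,(E-c)f(E)\big]_j\,\omega .$$
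Thus $\Pi_{\tilde v,\tilde\phi}(u)\,\omega=[(u-c)\,\Pi_{v,\phi}(u)]_-\,\omega$. Now apply (3.1). ∎

## 4 Classical limit

In this section we set $\hbar=0$ and write $\mathbb L=\operatorname{Spec}\bar Q$ for the level set of the moment map. We construct two explicit families of points of $\mathbb L$ and use them to bound the poles of invariant functions.

### 4.1 Two families of points

Let $\mathcal R$ be a commutative ring, and let $A\in\mathcal R[u]$ be monic. The module $V_A=\mathcal R[u]/(A)$ has the perfect pairing $(f,g)=\operatorname{Res}fg/A$, for which multiplication by $u$ is self-adjoint. Write $(V_A;f,g)$ for the triple consisting of the operator $u$, the vector $f$ and the covector $(g,\cdot)$.

Suppose that a triple $(E,v,\phi)$ has characteristic polynomial $A$ and satisfies $\phi(u-E)^{-1}v=[F/A]_-$. If $v$ is cyclic, it is isomorphic to $(V_A;1,F)$. If $\phi$ is cyclic, it is isomorphic to $(V_A;F,1)$.

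**Lemma 4.1.** *Consider the level set of $U$ in the cotangent bundle of an edge block, and fix the characteristic polynomials $A,A'$ of $E,E'$.*

1. *The group $U$ acts freely. Its orbits are parametrized by an element $x\in\mathrm{GL}_N$ and a triple $(E,v,\phi)$ with characteristic polynomial $A$ such that $\phi(u-E)^{-1}v=[A'(u-t)/A(u)]_-$.*
2. *If $v$ is cyclic, then so is $\phi'$. If $\phi$ is cyclic, then so is $v'$.*

*Proof.* By shifting $E$, we may assume $t=0$. We have $E'=x\mathcal E^{\mathsf T}x^{-1}$.

Let $k=0$. Then $\mathcal E=E-v\phi$, so $A'/A=1+\phi(u-E)^{-1}v$. Moreover, $v'=-x\phi^{\mathsf T}$ and $\phi'=v^{\mathsf T}x^{-1}$. Both claims follow.

Let $k\ge1$. The rows $e_1^{\mathsf T},\dots,e_m^{\mathsf T}$ and $e_{m+1}^{\mathsf T}\mathcal E^j$, for $0\le j<k$, form a matrix in $U^{\mathsf T}$. Changing to this basis shows that every $U$-orbit contains exactly one point with
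$$\mathcal E=\begin{pmatrix}E&v&0\\0&0&\mathrm{Id}_{k-1}\\-\phi&c_0&(c_1,\dots,c_{k-1})\end{pmatrix}.$$
The lower left entry is indeed $-\phi$, by row $m+1$ of $G(u)(u-\mathcal E)=1$. We have
$$A'/A=u^k-\sum_j c_ju^j+\phi(u-E)^{-1}v,$$
which proves (1). Finally, $v'=xe_{m+1}$ and $\phi'=e_N^{\mathsf T}x^{-1}$. The displayed matrix shows that $e_N$ is a cyclic column if $v$ is cyclic, and that $e_{m+1}^{\mathsf T}$ is a cyclic row if $\phi$ is cyclic. ∎

The normal form in this proof is Hurtubise's, used in [NT]. Thus $\operatorname{Spec}\mathcal O(\mathbb L)^{\mathbf H}$ is the flavor deformation of the balanced bow variety.

By Lemma 4.1 and (3.1), the blocks have points of the following two types. We omit the shifts by $t_h$ in the arguments.

| type | tail of an edge | head of an edge | $(x,p^{\mathsf T})$ in a framing block |
|---|---|---|---|
| $+$ | $(V_A;1,A')$ | $(V_{A'};A,1)$ | $(u-z,\ 1)$ |
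| $-$ | $(V_A;A',1)$ | $(V_{A'};1,A)$ | $(1,\ u-z)$ |

At every junction of the vertex $i$, use the monomial basis of $V_{A_i}$ on the left and the dual basis on the right. Then $E^R=(E^L)^{\mathsf T}$, so points of a given type glue to a point of $\mathbb L$.

We can also act on the block to the right of the last junction by any $g_i\in V_{A_i}^\times$, which replaces $v^R$ by $g_iv^R$. Put $g_a=g_i(w_a)$ for $a=(i,r)$. Let $\mathcal R$ be the polynomial ring over $\bar\Bbbk[w]$ in the coefficients of all $g_i$, with all $g_a$ inverted. We have constructed two morphisms
$$\sigma_\pm\colon\operatorname{Spec}\mathcal R\to\mathbb L .$$

Let $\bar K=\operatorname{Frac}\bar\Bbbk[w]$. For $a=(i,r)$, define elements of $\mathcal O(\mathbb L)^{\mathbf H}\otimes_{\bar\Gamma}\bar K$ by
$$\bar\beta_a^+=\sum_jv_j^R\big[P_r(E^L)v^L\big]_j,\qquad\bar\beta_a^-=\sum_j\phi_j^R\big[\phi^LP_r(E^L)\big]_j .$$
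The table gives
$$\sigma_+^*\bar\beta_a^\pm=g_a^{\pm1}\bar N_a^\pm/\Delta_a,\qquad\sigma_-^*\bar\beta_a^+=g_a\bar N_a^-/\Delta_a.\tag{4.1}$$

**Proposition 4.2.** *The map $\sigma_+^*\colon\mathcal O(\mathbb L)^{\mathbf H}\otimes_{\bar\Gamma}\bar K\to\bar K[g_a^{\pm1}]$ is an isomorphism.*

*Proof.* It is surjective by (4.1). Consider a point of $\mathbb L$ at which no matter weight vanishes and $w_a\ne w_b$ for distinct $a\sim b$. The matrices $x$ of the framing blocks are invertible there. The fractions in (3.1) are reduced, so the columns and rows of the edge blocks are cyclic. By Lemma 4.1, the points of an edge block with these characteristic polynomials form one free orbit of $U\times\mathrm{GL}_m\times\mathrm{GL}_N$.

At each vertex, use the group of the first junction to bring the left triple to type $+$. Then use the groups of the following junctions to bring the framing blocks to type $+$. This determines an element of $\mathbf G$ uniquely. The triple to the right of the last junction now differs from the one of type $+$ by a unique $g_i\in V_{A_i}^\times$.

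Thus the point is $\mathbf H$-conjugate to a point of $\sigma_+$, and its stabilizer is trivial. The latter implies that the moment map is smooth there. Hence $\mathbb L_{\bar K}$ is reduced and is swept out by the $\mathbf H$-translates of $\sigma_+$. This proves injectivity. ∎

We identify both rings with $\bar K[\mathbf u_a^{\pm1}]$ by putting $\mathbf u_a^{-1}=\bar\beta_a^+\Delta_a/\bar N_a^+$. By Proposition 3.3, $\mathcal O(\mathbb L)^{\mathbf H}$ embeds into the $W$-invariants of this ring.

### 4.2 Leading terms

Call $\theta\in\Lambda$ *dominant* if $\theta_{i,r}$ is non-increasing in $r$. We use the dominance order, and put
$$d_\theta=\prod_{a\sim b,\ \theta_a>\theta_b}(w_a-w_b)^{\theta_a-\theta_b}.$$

**Proposition 4.3.** *Let $F=\sum_\alpha c_\alpha\bar{\mathbf r}_\alpha\in\mathcal O(\mathbb L)^{\mathbf H}$. If $\theta$ is maximal among the dominant elements of its support, then $c_\theta d_\theta\in\bar\Bbbk[w]^{W_\theta}$.*

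*Proof.* Invariance under $W_\theta$ is clear. We check regularity at every irreducible polynomial $\mathfrak p\in\bar\Bbbk[w]$. Let $\mathcal O_{\mathfrak p}$ be the local ring. By (4.1), up to signs,
$$\sigma_+^*\bar{\mathbf r}_\alpha=g^{-\alpha}\prod_{\langle\xi,\alpha\rangle<0}\xi^{|\langle\xi,\alpha\rangle|},\qquad\sigma_-^*\bar{\mathbf r}_\alpha=g^{-\alpha}\prod_{\langle\xi,\alpha\rangle>0}\xi^{\langle\xi,\alpha\rangle}.$$
Both $\sigma_+^*F$ and $\sigma_-^*F$ belong to $\mathcal R$.

Suppose that $\mathfrak p$ is not proportional to any $w_a-w_b$ with $a\sim b$. Then $\mathcal R\otimes\mathcal O_{\mathfrak p}=\mathcal O_{\mathfrak p}[g_a^{\pm1}]$. For $\alpha=\theta$, at least one of the two products of matter weights is a unit at $\mathfrak p$. Hence $c_\theta\in\mathcal O_{\mathfrak p}$.

Now let $\mathfrak p=w_a-w_b$ with $a\sim b$ and $d=\theta_a-\theta_b\ge0$. All matter weights are units at $\mathfrak p$. Write $g_b=g_a+s\mathfrak p$. By interpolation,
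$$\mathcal R\otimes\mathcal O_{\mathfrak p}=\mathcal O_{\mathfrak p}\big[s,\ g_c^{\pm1}\ (c\ne b)\big]\big[g_b^{-1}\big].$$
This ring is graded by the degrees in the $g_c$ with $c\neq a,b$, and by the total degree in $g_a,s$.

By maximality of $\theta$ and $W$-invariance of $F$, the coweight $\theta-j(\epsilon_a-\epsilon_b)$ lies in the support only if $0\le j\le d$. So the homogeneous component of $\sigma_+^*F$ that contains $g^{-\theta}$ is a monomial in the $g_c^{\pm1}$ times
$$\sum_{j=0}^dc'_j\,g_a^j\,(g_a+s\mathfrak p)^{d-j},$$
where $c_0'$ is $c_\theta$ times a unit. By Gauss's lemma, this polynomial in $g_a,s$ has coefficients in $\mathcal O_{\mathfrak p}$. Its coefficient of $s^d$ is $c_0'\mathfrak p^d$. Hence $c_\theta\mathfrak p^d\in\mathcal O_{\mathfrak p}$. ∎

## 5 Diagonalization of the center

In this section we construct the embedding $\mathcal B\to\mathcal A$, which plays the role of the finite Miura transform of [Kal]. It comes from the left $\mathcal B$-module
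$$\mathbb V=\mathcal B\otimes_\Gamma K\subset Q^{\mathbf U}\otimes_\Gamma K .$$

Let $\mathbb V_\alpha\subset\mathbb V$ be the subspace on which $A_i(u)$ acts by $\prod_r(u-w_{i,r}-\hbar\alpha_{i,r})$ for every $i$. We have $e_0=1\otimes1\in\mathbb V_0$. Let $\mathsf w_a$ act on $\mathbb V_\alpha$ by $w_a+\hbar\alpha_a$. Functions of $w$ will act on $\bigoplus\mathbb V_\alpha$ through $\mathsf w$.

The currents at the vertex $i$ commute with $A_j(u)$ for $j\ne i$. By (2.3), on $\bigoplus\mathbb V_\alpha$ we have
$$x_i^+(u)=-\sum_{a=(i,r)}\frac1{u-\mathsf w_a}\,\beta_a^+,\qquad x_i^-(u)=\sum_{a=(i,r)}\frac1{u-\mathsf w_a-\hbar}\,\beta_a^-,\tag{5.1}$$
where $\beta_a^+=\sum_jv_j^Rv^L[r]_j$ and $\beta_a^-=\sum_j\phi_j^R\phi^L[r]_j$. These operators map $\mathbb V_\alpha$ to $\mathbb V_{\alpha\pm\epsilon_a}$.

Let $\mathcal O\subset K$ be the localization of $\Bbbk[w]$ at $(\hbar)$, and put $\mathbb V^\circ=\mathcal B\otimes_\Gamma\mathcal O$. On each $\mathbb V_\alpha$, the operator $\beta_a^\pm$ is an $\mathcal O$-linear combination of the coefficients of $x_i^\pm(u)$. Modulo $\hbar$, it is multiplication by $\bar\beta_a^\pm$. For each $\alpha$, apply to $e_0$ a monomial in the $\beta_a^\pm$ of total weight $\alpha$, and call the result $e_\alpha\in\mathbb V_\alpha\cap\mathbb V^\circ$.

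**Proposition 5.1.** *We have $\mathbb V^\circ=\bigoplus_\alpha\mathcal Oe_\alpha$. In particular, $\mathbb V=\bigoplus_\alpha\mathbb V_\alpha$ and $\dim\mathbb V_\alpha=1$.*

*Proof.* We have $\mathbb V^\circ/\hbar\subset\bar K[g_a^{\pm1}]$ by Proposition 4.2. By (4.1), $\bar e_\alpha$ is a non-zero multiple of $g^\alpha$. So the $\bar e_\alpha$ form a basis of $\mathbb V^\circ/\hbar$, and it suffices to show that the $e_\alpha$ span $\mathbb V$.

Put $\gamma=\frac12\sum w_a^2\in\Gamma$ and $\delta=\hbar^{-1}[\gamma,\cdot\,]$. This operator acts on $\mathcal B$ and on $\mathbb V^\circ$. It acts on $\bar e_\alpha$ by $\sum_a\alpha_aw_a$, and these eigenvalues are distinct.

The operator $\delta$ is locally finite on $\mathbb V$. Indeed, let $\mathfrak g$ be spanned by the entries of the matrices $E^L$ at the last junctions. Any element of $D$ lies in a finite-dimensional $\mathfrak g$-submodule $F$. The restrictions of $(\operatorname{ad}\gamma)^j$ to $F$ belong to $\operatorname{Hom}_{\mathfrak g}(F,F\cdot\mathrm U_\hbar(\mathfrak g))$. This module of covariants is finitely generated over the center, acting on the right.

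Let $L\subset\mathbb V$ be a finite-dimensional $\delta$-stable subspace. By Proposition 3.3, $L^\circ=L\cap\mathbb V^\circ$ is a submodule of finite rank in a free $\mathcal O$-module, so it is finitely generated. Therefore $L^\circ/\hbar$ is a $\delta$-stable subspace of $\mathbb V^\circ/\hbar$ of dimension $\dim L$. It is spanned by the $\bar e_\alpha$ for $\alpha$ in some set $\Sigma(L)$.

Put $L'=L+\sum_{\alpha\in\Sigma(L)}Ke_\alpha$. The characteristic polynomial of $\delta$ on $L'$ divides the product of those on the two summands. Reducing modulo $\hbar$ gives $\Sigma(L')\subset\Sigma(L)$. Hence $L'=L$, and by comparing dimensions, $L$ is spanned by the $e_\alpha$ with $\alpha\in\Sigma(L)$. ∎

**Proposition 5.2.** *The following relations hold on $\mathbb V$.*

1. *$(\mathsf w_a-\mathsf w_b-\hbar)\,\beta_a^+\beta_b^+=(\mathsf w_a-\mathsf w_b+\hbar)\,\beta_b^+\beta_a^+$ for distinct $a\sim b$.*
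2. *$[\beta_{i,r}^+,\beta_{j,s}^-]=0$ for $i\prec j$.*
3. *$\beta_a^+\beta_a^-=\dfrac{N_a^+}{\Delta_a}\cdot\dfrac{N_a^-}{\Delta_a}\Big|_{w_a\mapsto w_a-\hbar}$, where the substitution is made in the second factor.*

*Proof.* (1) Put $x_{(d)}=\sum_jv_j^R[(E^L)^dv^L]_j$, which acts as $\sum_a\mathsf w_a^d\beta_a^+$. All entries of $v^L$ and $v^R$ commute with each other. Hence
$$[x_{(1)},x_{(0)}]=\sum_{j,k,l}v_j^Rv_k^R\,[E^L_{jl},v_k^L]\,v_l^L=\hbar\,x_{(0)}^2 .$$
Take the component of weight $\epsilon_a+\epsilon_b$.

(2) The first coefficients of $x_i^+(u)$ and $x_j^-(u)$ can share only blocks of edges $i\to j$. Such a block contributes $v$ to the former and $\phi'$ to the latter. So these coefficients commute by Proposition 3.1(2). Take the component of weight $\epsilon_{i,r}-\epsilon_{j,s}$.

(3) Let $a=(i,r)$ and $\omega\in\mathbb V_\alpha$, and evaluate all functions at $w+\hbar\alpha$. By Lemma 3.4(2),
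$$\sum_jv_j^*\phi^*[r]_j\,\omega=\kappa^*\omega,\qquad\kappa^*=F^*(w_a)/\Delta_a,\qquad *=L,R .$$
The vector $\beta_a^+\beta_a^-\omega$ is the component in $\mathbb V_\alpha$ of $\sum_{j,k}v_j^R\phi_k^R\cdot v_j^L\phi^L[r]_k\,\omega$. By Lemmas 2.1 and 3.4(1), it equals
$$\frac{\kappa^L}{\tau_r}\sum_{j,k}v_j^R\phi_k^RP_r(E^L)_{jk}\,\omega=\frac{\kappa^L}{\tau_r}\sum_{j,k}v_j^R\phi_k^RP_r(E^R)_{kj}\,\omega=\frac{F^L(w_a)F^R(w_a)}{\tau_r\Delta_a^2}\,\omega .$$
Since $\tau_r\Delta_a=\Delta_a|_{w_a\mapsto w_a-\hbar}$, the claim follows from the formula for $F^LF^R$. ∎

**Theorem 5.3.** *There is an injective $\Gamma$-linear algebra homomorphism $\Phi\colon\mathcal B\to\mathcal A^W$ that sends $x_i^\pm(u)$ to the operators (2.4). The coefficients of $\Phi(b)$ lie in $\mathcal O$, and $\Phi$ reduces modulo $\hbar$ to the embedding of Section 4.1. It is graded if $\mathbf u_{i,r}$ is given a suitable degree depending only on $i$.*

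*Proof.* Put $s_a^\pm=(\Delta_a/N_a^\pm)\,\beta_a^\pm$. Relation (3) says that $s_a^+s_a^-=1$. Since the weight spaces are one-dimensional, $s_a^+$ and $s_a^-$ are mutually inverse. Relation (1) says that $s_a^+$ and $s_b^+$ commute for $a\sim b$.

For $i\prec j$, the function $N^+_{i,r}$ does not involve $w_{j,s}$, and $N^-_{j,s}$ does not involve $w_{i,r}$. So relation (2) says that $s^+_{i,r}$ commutes with $s^-_{j,s}$.

Therefore $w_a\mapsto\mathsf w_a$ and $\mathbf u_a^{\mp1}\mapsto s_a^\pm$ define an action of $\mathcal A$ on $\mathbb V$. By Proposition 5.1, $\mathbb V$ is a free $\mathcal A$-module with generator $e_0$. Define $\Phi$ by $be_0=\Phi(b)e_0$. This map is right $\Gamma$-linear, and it is injective by Proposition 3.3.

Let $\mathcal B_0\subset\mathcal B$ be generated by $\Gamma$ and the coefficients of the currents. By (5.1), every $b\in\mathcal B_0$ acts on all of $\mathbb V$ as $\Phi(b)$, and $\Phi(\mathcal B_0)=\mathcal C_0$. All $e_\alpha$ lie in $\mathcal B_0\otimes_\Gamma K$. So for any $b\in\mathcal B$, there is a non-zero $\gamma\in\Gamma$ with $b\gamma\in\mathcal B_0$. Since $\gamma$ is invertible on $\mathbb V$, the element $b$ also acts as $\Phi(b)=\Phi(b\gamma)\gamma^{-1}\in\mathcal A^W$. Hence $\Phi$ is multiplicative.

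The claims about $\mathcal O$ and the classical limit follow from Proposition 5.1. Finally, the grading gives an action of $\mathbb C^\times$ on $\mathbb V$ that fixes $e_0$. It rescales $\beta^\pm_{i,r}$ by a character independent of $r$, which proves the last claim. ∎

From now on we identify $\mathcal B$ with $\Phi(\mathcal B)$.

## 6 Monopole operators

In this section we prove that $\mathcal B=\mathcal C$. We first show that $\mathcal B$ contains the monopole operators, and then compare leading terms.

**Proposition 6.1.** *For every monopole operator $M$, there is a non-zero $\wp\in\Bbbk$ with $\wp M\in\mathcal C_0$. In the linear case, $\wp$ can be chosen to be a power of $\hbar$. In the linear case with $n=2$, one can take $\wp=1$.*

*Proof.* Let $M=M_{\varepsilon\epsilon_S}[f]$ with $\varepsilon=\pm1$. As a $\Gamma$-module, $\Bbbk[w]^{W_S}$ is generated by polynomials in the $w_a$ with $a\in S$. So we may assume that $f$ involves only these variables.

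Introduce variables $Y_c$ for $c\in S$, and let $i(c)$ be the vertex of $c$. For a total order $\sigma$ on $S$, define a $\Bbbk$-linear map $\Theta_\sigma\colon\Bbbk[Y]\to\mathcal C_0$ by
$$\prod_cY_c^{d_c}\ \longmapsto\ \prod_{c\in S}\Big(\sum_{a\sim c}\frac{w_a^{d_c}}{\Delta_a}\,\mathbf r_{\varepsilon\epsilon_a}\Big),$$
where the factors are taken in the order $\sigma$. The product expands into a sum over the maps $\iota\colon S\to\mathcal I$ with $\iota(c)\sim c$. Put
$$T_\sigma=\prod_{c<_\sigma c',\ c\sim c'}(Y_c-Y_{c'})(Y_{c'}-Y_c-\varepsilon\hbar),$$
and consider $\Theta_\sigma(gT_\sigma)$ for $g\in\Bbbk[Y]$.

If $\iota$ is not injective, take two consecutive occurrences $c<_\sigma c'$ of the same value. They are evaluated with $Y_{c'}=Y_c+\varepsilon\hbar$, so the term vanishes. If $\iota$ is injective, then $Y_c$ is evaluated at $w_{\iota(c)}$. The factor $T_\sigma$ cancels exactly the denominators that involve two elements of $\iota(S)$. Thus
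$$\Theta_\sigma(gT_\sigma)=\sum_{\iota\text{ injective}}\frac{(gQ_\sigma)(w_\iota)}{\prod_{a\in\iota(S),\ b\notin\iota(S),\ a\sim b}(w_a-w_b)}\ \mathbf r_{\varepsilon\epsilon_{\iota(S)}}.$$
Here $Q_\sigma$ is a product over all edges $h$ and pairs $c,c'\in S$ with $h\colon i(c)\to i(c')$. The factor is $Y_{c'}-Y_c+t_h-\varepsilon\hbar/2$ if $c<_\sigma c'$, and $Y_{c'}-Y_c+t_h+\varepsilon\hbar/2$ otherwise.

Consider a common zero of all the $Q_\sigma$. Draw an arrow $c\Rightarrow c'$ if placing $c$ before $c'$ produces a vanishing factor. Such an arrow implies $Y_c-Y_{c'}=-\varepsilon\hbar/2\pm t_h$. If there were no directed cycle, some order would put $c'$ before $c$ for every arrow, and its $Q_\sigma$ would not vanish. So there is a directed cycle, of some length $\ell\le|S|$.

Summing along the cycle gives $\ell\hbar/2+jt=0$ for an integer $j$ with $|j|\le\ell$, where $t=0$ in the linear case. By the Nullstellensatz, some power $\wp$ of the product of these linear forms can be written as $\sum_\sigma g_\sigma Q_\sigma$. Then $\sum_\sigma\Theta_\sigma(fg_\sigma T_\sigma)$ is a positive integer multiple of $\wp M$. In the linear case with $n=2$, we have $Q_\sigma=1$. ∎

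**Proposition 6.2.** *We have $\mathcal C\subset\mathcal B$.*

*Proof.* Call a polynomial in $\Bbbk[w]$ *primitive* if it is not divisible by a non-constant element of $\Bbbk$. Let $R\subset K$ be the ring of fractions with primitive denominator. The functions $\Delta_a$ and $N_a^\pm$, and all their shifts, are units of $R$. Inverting a Vandermonde matrix shows that $\mathbf u^\alpha\in\mathcal C_0R$ implies $\mathbf u_a^{\pm1}\mathbf u^\alpha\in\mathcal C_0R$. Hence every monopole operator $M$ lies in $\mathcal C_0R$.

Averaging over $W$ and clearing denominators gives a primitive $\gamma\in\Gamma$ with $M\gamma\in\mathcal C_0$. With $\wp$ as in Proposition 6.1, we have $(M\gamma)\wp=(M\wp)\gamma$ in $\mathcal B\subset Q$. The module $Q$ is free and $\wp,\gamma$ are coprime, so $M\wp\in Q\wp\cap\mathcal B=\mathcal B\wp$. Therefore $M\in\mathcal B$. ∎

**Theorem 6.3.** *The map $\Phi$ is an isomorphism $\mathcal B\xrightarrow{\sim}\mathcal C$. Moreover, $\mathcal B/\hbar\mathcal B=\mathcal O(\mathbb L)^{\mathbf H}$.*

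*Proof.* Let $\theta$ be dominant. For $j\ge1$, put $S_j=\{a\mid\theta_a\ge j\}$ and $S_{-j}=\{a\mid\theta_a\le-j\}$. Then
$$\theta=\sum_{j\ge1}\epsilon_{S_j}+\sum_{j\ge1}(-\epsilon_{S_{-j}}).$$
All summands are dominant, and no two of them have pairings of opposite signs with the same matter weight.

Multiply an element $f_0\in\Gamma$ and the monopole operators attached to the summands, with dressings $f_{\pm j}$. The product is supported on coweights whose dominant conjugates are $\le\theta$. Modulo $\hbar$, its term at $\theta$ is
$$\pm f_0\prod_jf_jf_{-j}\cdot d_\theta^{-1}\,\bar{\mathbf r}_\theta .$$
The products $f_0\prod_j f_jf_{-j}$ span $\bar\Bbbk[w]^{W_\theta}$. Indeed, at each vertex, the power sums over a level set of $\theta$ are linear combinations of power sums over the sets $S_{\pm j}$ and over the whole vertex.

Let $\Sigma\subset\Lambda$ be a finite $W$-stable set whose dominant elements form a lower set for the dominance order. Let $\mathcal B_\Sigma$ and $\mathcal C_\Sigma$ consist of the elements of $\mathcal B$ and $\mathcal C$ supported in $\Sigma$. By Proposition 4.3 and the previous paragraph, we can remove maximal terms one at a time. This shows that every function in $\mathcal O(\mathbb L)^{\mathbf H}$ supported in $\Sigma$ is the reduction of an element of $\mathcal C_\Sigma$. The second claim of the theorem follows, and so does
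$$\mathcal B_\Sigma=\mathcal C_\Sigma+\hbar\,\mathcal B_\Sigma .$$

The right $\Gamma$-module $\mathcal B_\Sigma$ has finite rank and is contained in the free module $Q$, so it is finitely generated. It is graded, and $\mathcal C_\Sigma$ is a graded submodule. By the graded Nakayama lemma, $\mathcal B_\Sigma=\mathcal C_\Sigma$. Every element of $\mathcal B$ lies in some $\mathcal B_\Sigma$. ∎

**Corollary 6.4.** *In the linear case, $\mathcal B[\hbar^{-1}]$ is generated over $\Bbbk[\hbar^{-1}]$ by the coefficients of (1.2), and $\mathcal B/(\hbar-1)\cong\mathrm Y^\lambda_\mu(\mathfrak{sl}_n)$. For $n=2$, these coefficients generate $\mathcal B$ over $\Bbbk$.*

*Proof.* The claims about generators follow from Theorem 6.3 and Proposition 6.1. Every element of $\mathcal B$ is congruent modulo $\hbar-1$ to a homogeneous one. A non-zero homogeneous difference operator remains non-zero at $\hbar=1$. So $\mathcal B/(\hbar-1)$ embeds into the difference operators at $\hbar=1$. Its image is generated by the GKLO operators, hence equals $\mathrm Y^\lambda_\mu(\mathfrak{sl}_n)$. ∎

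## 7 Generalized Toda lattices

In this section we specialize to the quivers for which $\mathcal B$ is a reduction of $\mathrm D_\hbar(\mathrm{GL}_N)$.

For a composition $\nu$ of $N$, let $N_\nu$ be the group of upper unitriangular matrices whose columns numbered $1,\ \nu_1+1,\ \nu_1+\nu_2+1,\dots$ agree with those of the identity matrix. Its Lie algebra has the character $e_{ij}\mapsto\delta_{i+1,j}$.

Given two compositions $\nu=(\nu_1,\dots,\nu_a)$ and $\nu'=(\nu'_1,\dots,\nu'_b)$, let $N_\nu$ act on $\mathrm{GL}_N$ through $\mathcal E$, and let $N_{\nu'}$ act through $\mathcal E'$. Let $\mathcal W_{\nu,\nu'}$ be the quantum Hamiltonian reduction of $\mathrm D_\hbar(\mathrm{GL}_N)$ at these characters. Put $X=x^{\mathsf T}$.

**Theorem 7.1.** *The algebra $\mathcal W_{\nu,\nu'}$ is isomorphic to the quantum bow algebra of the unframed linear quiver with dimension vector*
$$(\nu_1,\ \nu_1+\nu_2,\ \dots,\ N,\ \dots,\ \nu'_1+\nu'_2,\ \nu'_1).$$
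*Hence it is the quantized Coulomb branch of this quiver, and $\mathcal W_{\nu,\nu'}/(\hbar-1)\cong\mathrm Y^0_\mu(\mathfrak{sl}_{a+b})$ with $\mu$ as in Theorem C. The currents at the vertex $a$ are $A_{\mathcal E}(u)$ and*
$$x_a^+(u)=-\big[(u-\mathcal E)^{-1}X\big]_{N-\nu_a+1,\ N-\nu'_b+1},\qquad x_a^-(u)=\big[X^{-1}(u-\mathcal E)^{-1}\big]_{NN}.$$

*Proof.* All edge blocks have $k\ge1$, so $\mathbb X$ is a product of general linear groups. We remove the junctions one at a time.

Let $x_1,x_2$ be the coordinates on the two copies of $\mathrm{GL}_N$ adjacent to the vertex $a$, and put $x=x_2^{\mathsf T}x_1$. In the coordinates $(x_2,x)$, the group of this junction acts only on $x_2$, and it acts simply transitively. The reduction by it is therefore $\mathrm D_\hbar(\mathrm{GL}_N)$ in the variable $x$. The matrices $\mathcal E$ of the two blocks become $\mathcal E$ and $\mathcal E'$. Lemma 2.2 turns (1.2) into the stated formulas.

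Next, suppose that a block with coordinate $x_0\in\mathrm{GL}_m$ is glued to the upper left $m\times m$ corner of $\mathcal E$. Replace $x$ by $x\operatorname{diag}(x_0,1)$. The group of the junction again acts only on $x_0$, simply transitively, and the reduction removes this variable. The matrix $\mathcal E$ of the removed block becomes the corner of $\mathcal E$, up to a scalar matrix.

The equations $\mathfrak u^\psi$ imposed earlier are stable under $\mathrm{GL}_m$, so they keep their form in the new coordinates. So do the currents at the vertex $a$, which commute with the corner. The same procedure applies to $\mathcal E'$.

At the end, the groups $U$ on the two sides have combined into $N_\nu$ and $N_{\nu'}$. The remaining claims follow from Theorem 6.3 and Corollary 6.4. ∎

**Remark 7.2.** In the notation of [Kal], $\mathcal E=E^R$ and $\mathcal E'=-(E^L)^{\mathsf T}$. For $\nu=\nu'=(N)$, left translation by the antidiagonal permutation matrix turns $\mathcal W_{\nu,\nu'}$ into the quantum Toda lattice, and the formulas above into (1.1). By the last claim of Corollary 6.4, we recover Kalmykov's isomorphism over $\mathbb C[\hbar]$. At the other extreme, $\nu=\nu'=(1^N)$ presents $\mathrm D(\mathrm{GL}_N)$ itself as a truncated shifted Yangian of $\mathfrak{sl}_{2N}$.

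## A Technical lemmas

The first lemma completes the proof of Proposition 3.1.

**Lemma A.1.** *Formulas (3.1) hold for $k=0$.*

*Proof.* Let $E_1=\mathcal E+q\pi$, with Capelli determinant $A_1(u)=A(u+t+\hbar/2)$ and resolvent $G_1=(u-E_1)^{-1}$. Put $S=1-\pi Gq$. From $G^{-1}-G_1^{-1}=q\pi$ we get
$$G_1q=GqS^{-1},\qquad\pi G_1=S^{-1}\pi G,\qquad G_1-G=G_1q\,\pi G .$$
Since $[S,q_j]=-\hbar(Gq)_j$, it follows that $Sq_jS^{-1}=q_j-\hbar(G_1q)_j$. By (2.2) for the column $q$ and the matrix $E_1$, conjugation by $A_1(u-\hbar)$ has the same effect on $q_j$. So $A_1(u-\hbar)^{-1}S$ commutes with every $q_j$.

The algebra generated by $\mathcal E,q,\pi$ acts faithfully on $\mathrm U_\hbar(\mathfrak{gl}_m)\otimes\mathbb C[q]$. On $\mathrm U_\hbar(\mathfrak{gl}_m)\otimes1$, we have $A_1=A'$ and $S=1-\hbar\operatorname{tr}G=A'(u-\hbar)/A'(u)$. Therefore
$$S=A_1(u-\hbar)/A'(u).$$
By Lemma 2.2, $\Pi_{v',\phi'}(u)=-\pi Gq=S-1$, which is the second formula of (3.1).

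For the first formula, use $q_jS^{-1}=S^{-1}\big(q_j-\hbar(G_1q)_j\big)$ and $\sum_jq_j(\pi G)_j=1-S-\hbar\operatorname{tr}G$. This gives
$$\sum_jq_j(\pi G_1)_j=S^{-1}\big(1-S-\hbar\operatorname{tr}G-\hbar\operatorname{tr}(G_1-G)\big)=\frac{A'(u)}{A_1(u)}-1,$$
where the last step uses (2.1). Now replace $u$ by $u-t-\hbar/2$. ∎

The second lemma is used in Proposition 3.3. Its proof follows Ginzburg's argument for the global nilpotent cone [Gin].

**Lemma A.2.** *Let $\mathcal N\subset T^*\mathbb X$ be the locus where the moment map of $\mathbf H$ vanishes and the symbol of $E^L$ is nilpotent at the last junction of every vertex. Then $\dim\mathcal N\le\dim\mathbb X$, and $\dim\mathbb X=\dim\mathbf H+\sum_im_i$.*

*Proof.* An edge block contributes $\binom{m+1}2+\binom{N+1}2$ to $\dim\mathbb X-\dim\mathbf U$. A framing block contributes $2\binom{m+1}2-m$. Summing gives the stated equality.

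For each block, consider the solvable group generated by $U$ and by Borel subgroups of the two general linear groups acting on the block. We claim that it has finitely many orbits. We use the theorem of Brion and Vinberg [Bri, Vin]: if a Borel subgroup of a reductive group has an open orbit on an irreducible variety, then it has finitely many orbits.

The theorem applies directly to $\mathrm{Mat}_m$ and to $\mathrm{GL}_m\times\mathbb C^m$. For $k\ge1$, the group $U$ is the unipotent radical of a parabolic subgroup with Levi factor $\mathrm{GL}_{m+1}\times\mathrm{GL}_1^{k-1}$. Its orbits on the flag variety of $\mathrm{GL}_N$ are parametrized by finitely many copies of the flag variety of $\mathrm{GL}_{m+1}$. A Borel subgroup of $\mathrm{GL}_m$ has an open orbit on the latter. This proves the claim.

On $\mathcal N$, the matrices at all junctions are nilpotent, because the two matrices of a framing block have the same characteristic polynomial. So $\mathcal N=\mathbf G\cdot\mathcal N_0$, where $\mathcal N_0\subset\mathcal N$ is the locus on which all $E^L$ are strictly upper triangular and all $E^R$ are strictly lower triangular. By the claim, $\mathcal N_0$ lies in a finite union of conormal bundles. Hence the Liouville form vanishes on its smooth strata.

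This form is $\mathbf G$-invariant. It also vanishes along the $\mathbf G$-orbits in the zero fiber of the moment map. So its pullback to the product of $\mathbf G$ with any such stratum is zero. By generic smoothness, $\mathcal N$ is isotropic, which gives the inequality. ∎
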